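\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{conjectureGS}{Conjecture (Grishkov--Shestakov)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}

\begin{document}

\noindent{\Large A short proof of the Grishkov--Shestakov conjecture}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} \textit{Abdelwahab and Kaygorodov recently showed
that, up to isomorphism, there is only one complex finite-dimensional simple
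binary Lie superalgebra which has non-zero odd part and is not a Lie
superalgebra. We give a shorter proof. Their weight formula over commutative
rings and their deformation over a power series ring are replaced by one
explicit ideal and the trace of one commutator.}

\section*{Introduction}

\noindent\textbf{Binary Lie algebras.} Following Malcev~\cite{Mal}, one says
that an algebra is \emph{binary Lie} when all its two-generated subalgebras
are Lie algebras. By a result of Gainov~\cite{Gai}, in characteristic
different from $2$ these are the anticommutative algebras in which
\[
\bigl((xy)x\bigr)y=\bigl((xy)y\bigr)x .
\]
Over $\C$ and in finite dimension, the work of Grishkov describes both the
solvable and the simple ones. Solvable algebras obey an analogue of Lie's
theorem~\cite{G77,G80,G88}. Simple algebras are Malcev algebras~\cite{G80},
so just one of them, of dimension seven, is not Lie~\cite{Fil}.

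\bigskip\noindent\textbf{Binary Lie superalgebras.} Problem~3.100(d) of the
Dniester Notebook~\cite{DN}, posed by Shestakov, asks for the simple
finite-dimensional binary Lie superalgebras. Over $\C$ they include the simple
Lie superalgebras, determined by Kac~\cite{Kac}, and a two-dimensional
superalgebra $B_2$ (see~\cite{GRS22} and Example~\ref{ex:B2}). The expected
answer was the following.

\begin{conjectureGS}[see \cite{GRS}]
If a complex finite-dimensional simple binary Lie superalgebra is neither
purely even nor Lie, then its dimension is two.
\end{conjectureGS}

Grishkov, Rasskazova and Shestakov~\cite{GRS} reduced the conjecture to
superalgebras with solvable even part, and dimension three was treated
in~\cite{AKK}. Abdelwahab and Kaygorodov~\cite{AK} then settled the solvable
case, and with it the conjecture. They start from a one-dimensional quotient
of the odd part, on which the even part acts through a linear form $\lam$.
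Most of their work goes into the equality
\begin{equation}\tag{$*$}\label{eq:star}
\lam\bigl((ax)y\bigr)=\lam(a)\lam(xy)\qquad(a\text{ even},\ x,y\text{ odd}).
\end{equation}
They compute the difference of its two sides for superalgebras over a
commutative ring. They next deform $\lam$ over $\C[[s]]$, by induction through
the scalar extensions to $\C[s]/(s^k)$, and finally show that the deformation
is constant.

\bigskip\noindent\textbf{Our results.} We give a simpler proof of the two
theorems of~\cite{AK}.

\begin{theoremA}
A complex finite-dimensional simple binary Lie superalgebra whose odd part is
non-zero is either a Lie superalgebra, and so appears in Kac's classification,
or is isomorphic to $B_2$.
\end{theoremA}

\begin{theoremB}
Up to isomorphism, the only complex finite-dimensional simple binary Lie
superalgebras that are not Lie superalgebras are $B_2$ and the
seven-dimensional simple Malcev algebra.
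\end{theoremB}

The idea is to use simplicity before proving~\eqref{eq:star}. An explicit
proper ideal shows that the even part is abelian and that $\lam$ is its only
weight on the odd part (Proposition~\ref{prop:main}). The defining identity
then says that a certain operator is a commutator, and~\eqref{eq:star} is the
statement that this operator has trace zero. The whole argument is linear
algebra over $\C$.

We rely on the same earlier theorems as~\cite{AK}: Theorems~\ref{thm:G}
and~\ref{thm:GRS} below and, for Theorem~B, the purely even classification.
No result proved in~\cite{AK} is assumed. The opening step
(Proposition~\ref{prop:exist}), the passage from~\eqref{eq:star} to $B_2$
(Theorem~\ref{thm:B2}) and the three special cases of the defining identity
(Lemma~\ref{lem:id}) come from that paper, and we include their proofs. The
device of evaluating the identity on the one-dimensional quotient is also
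taken from there. Computing a weight from the trace of a commutator goes back
to the classical proof of Lie's theorem.

\section{Preliminaries}

All spaces are complex. We write a superalgebra as $B=A\oplus M$, where $A$ is
the even part and $M$ is the odd part, and $\bar x$ stands for the parity of
$x$. The product of two subspaces is the span of the products of their
elements. Simplicity means that $B^2\ne0$ and that every proper graded ideal
is zero.

\begin{definition}
Let $G=G_0\oplus G_1$ be the Grassmann algebra on countably many generators.
We call $B$ a \emph{binary Lie superalgebra} if its Grassmann envelope
$G_0\otimes A+G_1\otimes M$ is a binary Lie algebra.
\end{definition}

In such a superalgebra $ab=-ba$, $ax=-xa$ and $xy=yx$ for $a,b\in A$ and
$x,y\in M$. For homogeneous elements put
\[
\{x,y;z,t\}=\bigl((xy)z\bigr)t-(-1)^{\bar z\bar t}\bigl((xy)t\bigr)z .
\]
In the envelope, Gainov's identity reads $\{x,y;x,y\}=0$. Its full
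linearization gives the following identity of $B$, which is the defining
identity of~\cite{AK,GRS} written with left-normed products:
\begin{multline}\label{eq:SBL}
\{x,y;z,t\}+(-1)^{(\bar x+\bar y)(\bar z+\bar t)}\{z,t;x,y\}\\
+(-1)^{\bar y\bar z}\Bigl(\{x,z;y,t\}
+(-1)^{(\bar x+\bar z)(\bar y+\bar t)}\{y,t;x,z\}\Bigr)=0 .
\end{multline}

\begin{example}[see \cite{GRS22}]\label{ex:B2}
The superalgebra $B_2$ has a basis consisting of an even element $e$ and an
odd element $u$, with $ee=0$, $eu=-ue=u$ and $uu=e$. It is simple and binary
Lie, and it is not Lie because $(uu)u\neq0$.
\end{example}

\begin{lemma}\label{lem:id}
In a binary Lie superalgebra, for $a,b\in A$ and $x,y,z,t\in M$ we have
\begin{gather}
((ab)x)y+((ab)y)x\equiv(b(ax))y-x(a(by))\pmod{A^2},\label{eq:I}\\
((ay)z)t+((ay)t)z-a((yt)z)\equiv((az)y)t+((az)t)y-a((zt)y)\pmod{A^2M},
\label{eq:II}\\
\{x,y;z,t\}+\{z,t;x,y\}=\{x,z;y,t\}+\{y,t;x,z\}.\label{eq:III}
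\end{gather}
\end{lemma}

\begin{proof}
Substitute $(a,b,x,y)$, $(a,y,z,t)$ and $(x,y,z,t)$ into~\eqref{eq:SBL}. In
the first case omit the four terms that are products of two even elements. In
the second omit $(a(yt))z$ and $(a(zt))y$.
\end{proof}

\medskip\noindent\textbf{Grishkov's theorems.} A \emph{module} over a binary
Lie algebra $L$ is a space $V$ with a bilinear action of $L$ such that
$L\oplus V$, with the product $(a+v)(b+w)=ab+aw-bv$, is a binary Lie algebra.
Quotients of modules are modules. The odd part $M$ of a binary Lie
superalgebra is a module over $A$, as one sees from the subalgebra
$1\otimes A+\xi\otimes M$ of the envelope, where $\xi$ is a generator of $G$.
We quote the following results in the form recorded in~\cite{AK}.

\begin{theorem}[Grishkov]\label{thm:G}
For a finite-dimensional solvable binary Lie algebra $L$ and a
finite-dimensional $L$-module $V$ the following hold.
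\begin{enumerate}
\item[\rm(a)] Each element of $L^2$ is nilpotent on $V$ \cite[Theorem~A]{G80}.
\item[\rm(b)] Unless $L=0$, some non-zero ideal of $L$ is abelian
\cite[Theorem~1]{G88}.
\item[\rm(c)] If $V$ is irreducible and $L$ has ideals
$0=J_0\subseteq\dots\subseteq J_r=L$ with $J_{i+1}^2\subseteq J_i$ for all
$i$, then $\dim V=1$ \cite[Theorem~3]{G77}.
\end{enumerate}
\end{theorem}

\section{An ideal and a trace}\label{sec:main}

In this section $B=A\oplus M$ is a finite-dimensional simple binary Lie
superalgebra such that $M\ne0$ and $A$ is solvable.

\subsection{The weight $\lam$}

\begin{proposition}\label{prop:exist}
There are non-zero linear forms $\lam$ on $A$ and $\vp$ on $M$ such that
\[
\lam(A^2)=0,\qquad \vp(ax)=\lam(a)\vp(x)\qquad(a\in A,\ x\in M).
\]
\end{proposition}

\begin{proof}
Applying Theorem~\ref{thm:G}(b) to $A$ and to its successive quotients
produces a chain of ideals as in~(c). So a maximal submodule $H$ of $M$ is the
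kernel of a non-zero linear form $\vp$, and each $a\in A$ acts on $M/H$ by a
scalar $\lam(a)$. Part~(a) gives $\lam(A^2)=0$. If $\lam$ were zero, then
$A\oplus H$ would be a proper graded ideal, forcing $A=0$ and $B^2=0$.
\end{proof}

Fix $\lam$, $\vp$ and $H=\ker\vp$. For $a\in A$ define operators on $M$ by
\[
L_ax=ax,\qquad T_ax=ax-\lam(a)x ,
\]
and note that $T_aM\subseteq H$. The spaces $M^{(0)}=M$ and
$M^{(i+1)}=\sum_{a\in A}T_aM^{(i)}$ form a descending chain of submodules.
Choose $k\ge1$ with $M^{(k+1)}=M^{(k)}$ and put $N=M^{(k)}$. Then any product
of at least $k$ operators of the form $T_a$ sends $M$ into $N$, and
\begin{equation}\label{eq:N}
N=\sum_{a\in A}T_aN\subseteq H .
\end{equation}
Subtracting $\lam(a)(yz)t$ from both sides of~\eqref{eq:II}, we obtain, modulo
$A^2M$,
\begin{equation}\label{eq:T}
((T_ay)z)t+((T_ay)t)z-T_a((yt)z)\equiv((T_az)y)t+((T_az)t)y-T_a((zt)y).
\end{equation}
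For $y=n\in N$ the last two terms belong to $N$, and therefore
\begin{equation}\label{eq:Tn}
((T_an)z)t+((T_an)t)z\equiv T_a((nt)z)+(n(T_az))t\pmod{N+A^2M}.
\end{equation}

\subsection{The even part is abelian}

We call a subspace $I\subseteq A$ \emph{balanced} if $A^2\subseteq I$ and
$(ax)y\equiv x(ay)\pmod I$ for all $a\in A$ and $x,y\in M$. We write
$I^\perp=\{x\in M: xM\subseteq I\}$.

\begin{lemma}\label{lem:bal}
If $I$ is balanced, then $I^\perp$ is a submodule containing $A^2M$. If, in
addition, $I\ne A$ and $IM\subseteq I^\perp$, then $I=0$ and $I^\perp=0$.
\end{lemma}

\begin{proof}
We work modulo $I$. For $x\in I^\perp$ we have $(ax)y\equiv x(ay)\equiv0$, so
$I^\perp$ is a submodule. The right side of~\eqref{eq:I} is congruent to zero
and the left side to $2((ab)x)y$, so $A^2M\subseteq I^\perp$. Since also
$AI\subseteq I$ and $MI^\perp\subseteq I$, the additional assumptions make
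$I\oplus I^\perp$ a proper graded ideal.
\end{proof}

\begin{proposition}\label{prop:main}
We have $A^2=0$, $N=0$ and $(ax)y=x(ay)$ for all $a\in A$, $x,y\in M$.
\end{proposition}

\begin{proof}
Put
\[
I=A^2+NM .
\]
As $N\subseteq I^\perp$, all three claims follow once we check that $I$
satisfies the assumptions of Lemma~\ref{lem:bal}.

\medskip\noindent\textbf{Step 1:} $I\neq A$.
The form $\vp$ vanishes on $N+A^2M$ and on $T_aM$, so~\eqref{eq:Tn} gives
\[
\lam\bigl((T_an)z\bigr)\vp(t)+\lam\bigl((T_an)t\bigr)\vp(z)
=\lam\bigl(n(T_az)\bigr)\vp(t).
\]
Choose $v\in M$ with $\vp(v)=1$. Taking $z=v$, $t\in H$ and
using~\eqref{eq:N}, we find $\lam(NH)=0$. Hence the right side is always zero,
and $z=t=v$ yields $\lam(Nv)=0$. Thus $I\subseteq\ker\lam\ne A$.

\medskip\noindent\textbf{Step 2:} $I$ is balanced.
We must show that the bilinear map $s(x,y)=(ax)y-x(ay)+I$, with values in
$A/I$, is zero. By linearity in $a$ we may assume $\lam(a)\neq0$. For $b=a$,
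congruence~\eqref{eq:I} says that $s(ax,y)+s(x,ay)=0$, that is,
\[
-2\lam(a)\,s(x,y)=s(T_ax,y)+s(x,T_ay).
\]
Using this $2k$ times, we write $s(x,y)$ as a linear combination of the
elements $s(T_a^ix,T_a^{2k-i}y)$. Each of them has an argument in the
submodule $N$, and so vanishes because $NM\subseteq I$.

\medskip\noindent\textbf{Step 3:} $IM\subseteq I^\perp$.
By Step~2 and Lemma~\ref{lem:bal}, $I^\perp$ is a submodule containing
$N+A^2M$. Fix $t\in M$, and for $n\in N$ let $F(n)$ be the operator induced by
$L_{nt}$ on $M/I^\perp$. It remains to prove that $F=0$.

Write~\eqref{eq:III} for $(n,y,z,w)$, where $y,z,w\in M$. The second summand
on each side lies in $NM$. Since $I$ is balanced, we are left with
$2((ny)z)w\equiv2((nz)y)w\pmod I$, and so
\[
(ny)z\equiv(nz)y\pmod{I^\perp}\qquad(n\in N,\ y,z\in M).
\]
Modulo $I^\perp$ we may therefore replace the first term of~\eqref{eq:Tn} by
$((T_an)t)z$ and the last one by $(nt)(T_az)$. This gives
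\[
2F(T_an)=T_aF(n)+F(n)T_a
\]
on $M/I^\perp$. Consequently $F(T_{a_1}\cdots T_{a_{2k}}n)$ is a linear
combination of products in which at least $k$ of the $T_{a_i}$ stand on one
side of $F(n)$. Such products vanish, because $N\subseteq I^\perp$. The
elements $T_{a_1}\cdots T_{a_{2k}}n$ span $N$ by~\eqref{eq:N}, so $F=0$.
\end{proof}

\subsection{The trace of a commutator}

\begin{proposition}\label{prop:trace}
For all $a\in A$ and $z,t\in M$ we have $\lam\bigl((az)t\bigr)=\lam(a)\lam(zt)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:main}, congruence~\eqref{eq:T} is an equality, and
the first terms of its two sides cancel. In terms of the operator
$\Theta\colon y\mapsto(yt)z$ on $M$, what remains is
\[
\Theta T_a-T_a\Theta=L_{(T_az)t}-T_aL_{zt}.
\]
For $c\in A$ the operators $T_c$ and $T_aL_c$ send each $M^{(i)}$ into
$M^{(i+1)}$. Since $N=0$, they are nilpotent. In particular
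$\operatorname{tr}L_c=\lam(c)\dim M$, and taking traces above gives
$0=\lam\bigl((T_az)t\bigr)\dim M$.
\end{proof}

\section{Proof of Theorems A and B}

\begin{theorem}\label{thm:B2}
A finite-dimensional simple binary Lie superalgebra $B=A\oplus M$ with
$M\neq0$ and $A$ solvable is isomorphic to $B_2$.
\end{theorem}

\begin{proof}
Take $\lam$ as in Section~\ref{sec:main}. By Proposition~\ref{prop:trace}, the
subspace $\ker\lam$ satisfies all the assumptions of Lemma~\ref{lem:bal}.
Hence $A=\C e$ with $\lam(e)=1$, and an odd element $x$ with $\lam(xM)=0$ is
zero. Proposition~\ref{prop:trace} gives $\lam\bigl((ex-x)M\bigr)=0$, so
$ex=x$ for all $x\in M$. Thus $((xy)z)t=\lam(xy)\lam(zt)e$ for odd $x,y,z,t$,
and~\eqref{eq:III} becomes
\[
\lam(xy)\lam(zt)=\lam(xz)\lam(yt).
\]
The symmetric form $\lam(xy)$ is non-zero, so $uu=e$ for some $u\in M$.
Setting $x=y=u$, we get $\lam\bigl((z-\lam(uz)u)M\bigr)=0$ for every $z\in M$.
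Therefore $M=\C u$, and $e,u$ multiply as in Example~\ref{ex:B2}.
\end{proof}

The last ingredient is the reduction mentioned in the Introduction.

\begin{theorem}[Grishkov, Rasskazova and Shestakov \cite{GRS}]\label{thm:GRS}
A complex finite-dimensional simple binary Lie superalgebra with non-zero odd
part is a Lie superalgebra or has solvable even part.
\end{theorem}

\begin{proof}[Proof of Theorem A]
If the superalgebra is not Lie, then Theorem~\ref{thm:GRS} shows that
Theorem~\ref{thm:B2} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~A leaves only the purely even case. A complex finite-dimensional
simple binary Lie algebra is Malcev~\cite{G80}, and a complex
finite-dimensional simple Malcev algebra that is not Lie is the
seven-dimensional one~\cite{Fil}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} H.~Abdelwahab, I.~Kaygorodov, Simple finite-dimensional binary
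Lie superalgebras, arXiv:2610.30386.

\bibitem{AKK} H.~Abdelwahab, I.~Kaygorodov, A.~Khudoyberdiyev, The algebraic
and geometric classification of noncommutative Jordan superalgebras,
arXiv:2602.14248.

\bibitem{DN} Dniester Notebook: unsolved problems in the theory of rings and
modules, in: Non-associative algebra and its applications, Lect. Notes Pure
Appl. Math. 246, Chapman \& Hall/CRC, 2006.

\bibitem{Fil} V.~Filippov, Central simple Malcev algebras, Algebra i Logika 15
(1976), no.~2, 235--242.

\bibitem{Gai} A.~Gainov, Identical relations for binary Lie rings, Uspekhi
Mat. Nauk 12 (1957), no.~3, 141--146.

\bibitem{G77} A.~Grishkov, On the theory of finite-dimensional binary Lie
algebras, Algebra i Logika 16 (1977), no.~5, 549--556.

\bibitem{G80} A.~Grishkov, Structure and representation of binary-Lie
algebras, Math. USSR-Izv. 17 (1981), no.~2, 243--269.

\bibitem{G88} A.~Grishkov, Finite-dimensional solvable binary-Lie algebras,
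Siberian Math. J. 29 (1988), no.~3, 371--374.

\bibitem{GRS22} A.~Grishkov, M.~Rasskazova, I.~Shestakov, New examples of
binary Lie superalgebras and algebras, Algebra i Logika 60 (2021), no.~6,
557--568.

\bibitem{GRS} A.~Grishkov, M.~Rasskazova, I.~Shestakov, Simple binary Lie and
non-Lie superalgebra has solvable even part, J. Algebra 655 (2024), 483--492.

\bibitem{Kac} V.~Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.

\bibitem{Mal} A.~Malcev, Analytic loops, Mat. Sb. 36(78) (1955), no.~3,
569--576.

\end{thebibliography}

\end{document}
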